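\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Sg}{\mathbf{S}}
\newcommand{\ER}{\exists\R}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\st}{{\ast}}
\DeclareMathOperator{\mult}{mult}

\title{Universality of the Multivariate Descartes Problem}
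\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Descartes's rule gives the largest number of positive roots that a real polynomial with prescribed coefficient signs can have. Baker and Lorscheid identified this number with a multiplicity over the hyperfield of signs, and Gunn carried their theory over to tropical extensions. The multivariate Descartes problem, studied by Itenberg--Roy and Gross--Gunn, asks for the corresponding number for $n$ equations in $n$ variables.

We show that this problem contains the nonnegativity problem for real polynomials. To each quartic form $Q$ we attach a sign pattern with at most three terms per equation. If $Q$ is nonnegative, every system with these signs has at most two positive solutions. If it is not, some system with these signs has exponentially many.

It follows that deciding whether a sign pattern allows three nondegenerate positive solutions is complete for the existential theory of the reals. Already for quadratic trinomials, it is just as hard to distinguish at most $2$ solutions from at least $2^{n/5}$. We also prove, with no complexity assumption, that these two cases cannot be separated by the signs of polynomials of low degree in the exponents. In particular they cannot be separated by oriented matroids or by counting mixed cells.
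\end{abstract}
\maketitle

\section{Introduction}

Suppose that we know which monomials occur in a real polynomial system and the sign of each coefficient. How many positive solutions can the system have? For one polynomial in one variable, Descartes's rule answers the question: count the sign changes. The bound is attained for every sequence of signs \cite{Gr}.

Baker and Lorscheid \cite{BL} explained this rule algebraically. The signs of the coefficients form a polynomial over the hyperfield $\Sg=\R/\R_{>0}$, and the number of sign changes is the multiplicity of $1$ as a root of that polynomial. Gunn \cite{Gu} showed that multiplicities over a tropical extension can be computed from initial forms, so the rule keeps its shape when valuations are recorded along with signs. Gross and Gunn \cite{GG} then applied these multiplicities to systems of equations, where a sharp rule has been sought since the work of Itenberg and Roy \cite{IR}. Two small examples show what changes.

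\begin{example}
The polynomial $\sigma=1-x^a+x^b$ over $\Sg$, with $0<a<b$, has $\mult^{\Sg}_1\sigma=2$. Real polynomials with these signs have at most two positive roots, and some have two. Only the order of the exponents matters.
\end{example}

\begin{example}
Fix $d\neq 0,1$ and consider, with positive coefficients,
\[
  y=c_1+c_2x,\qquad y^d=c_3+c_4x^d .
\]
The second curve is the graph of a function that is strictly convex if $d>1$ and strictly concave if $d<1$. So there are at most two positive solutions. The system $y=1+x$, $y^2=\frac32(1+x^2)$ has two, at $x=2\pm\sqrt3$. Here the bound comes from an inequality for a second derivative which holds for all values of the coefficients.
\end{example}

We show that the inequalities arising in this way are as complicated as arbitrary polynomial inequalities. This determines the complexity of the multivariate problem. It also shows that rules of the usual combinatorial kinds cannot solve it, even approximately.

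\subsection{Organization and statement of the results}

Section~\ref{sec:patterns} fixes notation and computes the derivatives of a function defined by a trinomial. Section~\ref{sec:probes} rewrites a quartic form in terms of a few simple rational functions. Section~\ref{sec:concavity} finds these functions in the second derivative of a function defined by a sign pattern. We prove Theorem~\ref{thm:A} in Section~\ref{sec:universality} and derive its consequences in Section~\ref{sec:connections}. The appendix contains a hardness lemma for quartic forms.

\begin{definition}
A \emph{sign polynomial} is a finite formal sum $\sum_a\sigma_ax^a$ with distinct exponent vectors $a\in\R^n$ and coefficients $\sigma_a=\pm1$. A \emph{sign pattern} $\sigma$ is a list of $n$ sign polynomials in $n$ variables. A \emph{realization} of $\sigma$ is a system of equations obtained by replacing each sign with a real number of that sign. The \emph{Descartes number} $N(\sigma)$ is the largest number of nondegenerate solutions in $\R_{>0}^n$ of a realization of $\sigma$.
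\end{definition}

A solution is nondegenerate if the Jacobian matrix is invertible there. The number $N(\sigma)$ is finite by Khovanskii's theorem \cite{Kh}, and the \emph{multivariate Descartes problem} is to determine it. Rational exponents give nothing more general than polynomials, since we can substitute $x_i\mapsto x_i^k$ and multiply each equation by a monomial.

Let $\cQ_r$ be the set of real quartic forms in $r$ variables with all coefficients in $[-1,1]$. Our main result is the following.

\begin{maintheorem}\label{thm:A}
Let $r\ge2$ and $m\ge1$. There are an integer $n_r=O(r^4)$ and, for each $Q\in\cQ_r$, a sign pattern $\sigma_{Q,m}$ in $n_r+4m$ variables with at most three terms per equation, such that:
\begin{enumerate}[label=(\roman*)]
\item if $Q\ge0$ on $\R^r$, then every realization of $\sigma_{Q,m}$ has at most two positive solutions;
\item if $Q$ takes a negative value, then $N(\sigma_{Q,m})\ge2^m$.
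\end{enumerate}
The signs do not depend on $Q$. One exponent vector is an affine function of $Q$ with rational coefficients, and the others are rational and independent of $Q$. For rational $Q$, the pattern can be computed in time polynomial in $r$, $m$ and the bit size of $Q$.
\end{maintheorem}

Recall that $\ER$ is the class of problems that reduce in polynomial time to deciding an existential sentence over the ordered field $\R$. It lies between NP and PSPACE.

\begin{maintheorem}\label{thm:B}
Consider sign patterns consisting of $n$ polynomials of degree at most two, each with at most three terms. It is $\ER$-hard to distinguish the patterns whose realizations all have at most two positive solutions from those with $N(\sigma)\ge2^{n/5}$. For each fixed $k\ge3$, deciding whether $N(\sigma)\ge k$ is $\ER$-complete.
\end{maintheorem}

So unless $\mathrm{NP}=\ER$, the inequality $N(\sigma)\ge3$ has no complete system of short, efficiently checkable certificates. Unless $\mathrm{P}=\ER$, every upper bound for $N$ that is computable in polynomial time is at least $2^{n/5}$ on infinitely many patterns with $N\le2$. The difficulty begins at three solutions: the existence of two distinct positive solutions is still decided by Baker--Lorscheid multiplicities, and is a problem in NP (Proposition~\ref{prop:two}).

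The next statement needs no hypothesis from complexity theory. By the \emph{shape} of a pattern we mean the list of signs in each equation, with the exponents left unspecified.

\begin{maintheorem}\label{thm:C}
There is a constant $c>0$ such that, for infinitely many $n$, some shape with $n$ equations and at most three terms per equation has the following property. Let $\mathcal P$ be any finite set of real polynomials of degree less than $2^{cn^{1/4}}$ in the exponents. Then there are patterns $\sigma,\sigma'$ of this shape, with rational exponents, at which each member of $\mathcal P$ has the same sign, and for which
\[
  N(\sigma)\le2,\qquad N(\sigma')\ge2^{n/5}.
\]
\end{maintheorem}

This applies to the minors of the exponent matrix and to the conditions that determine the Itenberg--Roy count of mixed cells (Example~\ref{ex:IR}). Finally, sign patterns occur as the steady state equations of chemical reaction networks with unknown rate constants.

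\begin{maincorollary}\label{cor:D}
It is $\ER$-complete to decide whether a mass-action network has, for some rate constants, at least three positive steady states in one compatibility class.
\end{maincorollary}

\subsection{Relation to earlier work}

Itenberg and Roy \cite{IR} bounded $N(\sigma)$ from below by counting mixed cells. They conjectured that such counts also give upper bounds, and Li and Wang \cite{LW} disproved this. Gross and Gunn \cite{GG} recovered the lower bound using tropical extensions. They also obtained an upper bound from hyperfield multiplicities of resultants, and observed that it is not sharp. Sharp rules are known for systems supported on a circuit, by work of Bihan, Dickenstein and Forsg{\aa}rd \cite{BD,BDF}. Recently Bihan has proposed a rule for arbitrary square systems \cite{B1} and a rule for the topological degree \cite{B2}. The counterexample of Li and Wang concerns one particular formula. We know of no earlier result that determines the complexity of the Descartes number itself.

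Hardness results for sparse systems with \emph{given} coefficients are known; see for instance \cite{BRS}. They do not apply here, because every coefficient of a realization varies independently. We cannot prescribe a constant or use a coefficient twice. The equations that encode arithmetic in universality theorems such as Mn\"ev's \cite{Mn} are therefore unavailable. Instead, we arrange that a realization which departs from the intended relations pays for it in a second derivative.

Two ideas come from elsewhere. Reducing nonnegativity of a quartic to a convexity question is the strategy of \cite{AOPT}, although the reduction here is different. The doubling recursion of Section~\ref{sec:universality} is a smoothed relative of the constructions in \cite{BN,Ya,HY}, which describe exponentially many linear pieces with few operations.

\section{Sign Patterns and Gates}\label{sec:patterns}

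The sign hyperfield $\Sg=\{0,1,-1\}$ has a multivalued addition: the hypersum of a list of signs consists of all signs of sums of real numbers with those signs. For $n=1$ and nonnegative integer exponents, \cite[Theorem~C]{BL} and \cite{Gr} give $N(\sigma)=\mult_1^{\Sg}\sigma$.

We will write patterns as equations. If $M_0,M_1,M_2$ are distinct monomials, then
\[
  M_0=\st M_1+\st M_2
\]
denotes the sign polynomial $M_0-M_1-M_2$, and likewise for binomials. Up to scaling the equations, a realization replaces each star by a positive number. \emph{Different stars are always independent.}

\begin{definition}
A \emph{gate} is an equation $y=\st M+\st M^{-1}$, where $y$ is a new variable and $M\ne1$ is a monomial in the variables introduced before it. We call $\log M$ its \emph{input} and $\log y$ its \emph{output}.
\end{definition}

\begin{lemma}\label{lem:gate}
Suppose the input of a realized gate is a smooth function $U$ of a real variable $u$. Then its output $Y$ satisfies
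\[
  Y'=\tau U',\qquad Y''=\tau U''+(1-\tau^2)(U')^2
\]
for a function $\tau$ with values in $(-1,1)$. At a given point $u$, every value of $\tau$ in $(-1,1)$ occurs for a suitable choice of the two coefficients.
\end{lemma}

\begin{proof}
If $Y=\log(ce^U+c'e^{-U})$, take $\tau=\tanh\bigl(U+\frac12\log(c/c')\bigr)$.
\end{proof}

We call $\tau$ the \emph{parameter} of the gate. In a sequence of gates we can choose the coefficients one gate at a time. So all the parameters can be prescribed independently at one point.

\section{Quartic Forms and Probes}\label{sec:probes}

This section is pure algebra. Its purpose is to replace $Q$ by a function on a cube of the kind that two layers of gates can produce. Throughout, $r^{O(1)}$ denotes a quantity bounded by $r^C$ for an absolute constant $C$, and $|\cdot|$ is the Euclidean norm.

Put $J=\{1,\dots,r\}\cup\{\alpha\beta:1\le\alpha<\beta\le r\}$, where $\alpha\beta$ denotes a pair, and let $I=\{0\}\cup J$ and $p=|I|$. We work on the cube $[-1,1]^I$ with coordinates $z_i$.

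\begin{definition}\label{def:probe}
A \emph{probe} is a pair of functions
\[
  L=b+\sum_{i\in I}\lambda_iz_i,\qquad q=\sum_{i\in I}\mu_i(1-z_i^2)
\]
with integer coefficients such that $1+\sum|\lambda_i|+\sum|\mu_i|\le b\le10$. Its \emph{value} is the function
\[
  V[L,q]=L^2+\frac{q^2}{4L^2}.
\]
\end{definition}

Up to renaming the coordinates, there are only finitely many probes. We will be able to subtract their values but not to add them. The following lemma produces a positive quartic term in spite of this. Write $\equiv$ for equality modulo the linear span of $1$ and the $z_i^2$.

\begin{lemma}\label{lem:h}
There are a rational number $\kappa>0$ and a continuous function $\rho>0$ on $[-1,1]$ such that $h(z)=z^4+\rho(z)z^6$ satisfies
\[
  h(z_i)\equiv-\frac{128}{\kappa}\Bigl(V[10+8z_i,\,1-z_i^2]+V[10-8z_i,\,1-z_i^2]\Bigr).
\]
The two sides differ by a polynomial with rational coefficients.
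\end{lemma}

\begin{proof}
Let $s=z_i^2$, $D=25/16$, $c=D-1=9/16$ and $w=D-s\ge c$. The two values add up to $200+128s+f(s)/128$, where
\[
  f(s)=\frac{(1-s)^2(D+s)}{(D-s)^2}=2D+2c-w-\frac{c(4D+c)}{w}+\frac{2Dc^2}{w^2}.
\]
Substitute the identities
\begin{align*}
  \frac1w&=\frac1D+\frac s{D^2}+\frac{s^2}{D^3}+\frac{s^3}{D^3w},\\
  \frac1{w^2}&=\frac1{D^2}+\frac{2s}{D^3}+\frac{3s^2}{D^4}+\frac{s^3}{D^3w}\Bigl(\frac3D+\frac1w\Bigr).
\end{align*}
The result is
\[
  f(0)+f'(0)s-f(s)=\frac{c(4D-5c)}{D^3}\,s^2+\frac{c}{D^3w}\Bigl(4D-5c-\frac{2Dc}{w}\Bigr)s^3 .
\]
The last bracket is at least $2D-5c=5/16$. Let $\kappa=c(4D-5c)/D^3$ and divide by $\kappa$.
\end{proof}

\begin{proposition}\label{prop:Phi}
There are a list of $O(r^4)$ probes with values $V_j$, and positive integers $K,T$ of size $r^{O(1)}$, all depending only on $r$, with the following property. For each $Q\in\cQ_r$ there is a function
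\begin{equation}\label{eq:Phi}
  \Phi_Q(z)=K+\sum_{i\in I}a_i(1-z_i^2)-\sum_jc_jV_j(z),
\end{equation}
where the $a_i$ and $c_j$ are affine functions of $Q$ with rational coefficients, $c_j\ge0$, and $\sum|a_i|+\sum c_j\le T$, such that:
\begin{enumerate}[label=(\roman*)]
\item if $Q\ge0$, then $\Phi_Q\ge0$ on $[-1,1]^I$;
\item if $Q$ takes a negative value, then so does $\Phi_Q$ on $(-1,1)^I$.
\end{enumerate}
For rational $Q$, these data can be computed in polynomial time.
\end{proposition}

\begin{proof}
Let $Z\subset\R^I$ be the linear subspace on which
\[
  \Gamma(z)=z_0^2+\sum_{\alpha<\beta}(z_{\alpha\beta}-z_\alpha-z_\beta)^2
\]
vanishes. On $Z$ we have $2z_\alpha z_\beta=z_{\alpha\beta}^2-z_\alpha^2-z_\beta^2$. Fix a factorization of each quartic monomial into two quadratic monomials. This gives an identity
\[
  Q(z_1,\dots,z_r)=\sum_{i,k\in J}Q_{ik}z_i^2z_k^2\qquad(z\in Z),
\]
where each $Q_{ik}$ is linear in $Q$ and $|Q_{ik}|\le B:=r^4$. Put $s_i=z_i^2-z_0^2$ and
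\begin{align*}
  S(z)&=\frac14\sum_{i,k\in J}\Bigl((B-Q_{ik})(s_i+s_k)^2+(B+Q_{ik})(s_i-s_k)^2\Bigr)\\
  &=B|J|\sum_{i\in J}s_i^2-\sum_{i,k\in J}Q_{ik}s_is_k .
\end{align*}
Then the quartic form $\widetilde Q=B|J|\sum_{i\in J}z_i^4-S$ agrees with $Q(z_1,\dots,z_r)$ on $Z$. For an integer $\Lambda$ to be chosen, define
\[
  \Phi_Q=B|J|\sum_{i\in J}h(z_i)-S+\Lambda\Gamma
  =\widetilde Q+B|J|\sum_{i\in J}\rho(z_i)z_i^6+\Lambda\Gamma .
\]
For $z\in Z$ we have $\Phi_Q(\varepsilon z)=\varepsilon^4Q(z_1,\dots,z_r)+O(\varepsilon^6)$ as $\varepsilon\to0$. This proves~(ii).

For (i), let $\pi z$ be the point of $Z$ with the same coordinates $z_1,\dots,z_r$ as $z$, so that $|z-\pi z|^2=\Gamma(z)$. The coefficients of $\widetilde Q$ and the norm of the linear map $\pi$ have size $r^{O(1)}$. By the mean value theorem,
\[
  |\widetilde Q(z)-\widetilde Q(\pi z)|\le C_1|z|^3\sqrt{\Gamma(z)}
\]
for some $C_1=r^{O(1)}$ independent of $Q$. Let $\rho_0=\min(1,\min\rho)$. On the cube we have $\Gamma\ge\rho_0z_0^6$ and $\sum_{i\in I}z_i^6\ge|z|^6/p^2$. Hence
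\[
  \Phi_Q(z)\ge Q(z_1,\dots,z_r)+\frac{\rho_0}{p^2}|z|^6-C_1|z|^3\sqrt\Gamma+(\Lambda-1)\Gamma .
\]
Choose $\Lambda=r^{O(1)}$ with $\Lambda\ge1+C_1^2p^2/(4\rho_0)$. The last three terms then have a nonnegative sum, and (i) follows.

It remains to put $\Phi_Q$ in the form \eqref{eq:Phi}. Lemma~\ref{lem:h} handles the terms $h(z_i)$. Since $s_i=(1-z_0^2)-(1-z_i^2)$, each pair $(5,s_i\pm s_k)$ is a probe, and
\[
  -(s_i\pm s_k)^2\equiv-100\,V[5,s_i\pm s_k].
\]
This handles $-S$, because $B\pm Q_{ik}\ge0$. For the mixed terms of $\Gamma$ we use
\[
  \pm z_iz_k\equiv-\tfrac14\bigl(V[3+(z_i\mp z_k),0]+V[3-(z_i\mp z_k),0]\bigr).
\]
We obtain \eqref{eq:Phi} with $O(p^2)$ probes and coefficients of size $r^{O(1)}$, except that the constant term is an affine function $K_Q$ of $Q$. Choose a positive integer $K=r^{O(1)}$ that exceeds every $K_Q$, and include the probe $(1,0)$ with weight $K-K_Q$. Each of $\Lambda$, $K$ and $T$ can be taken to be a fixed power of $r$, and everything else is given by the formulas above.
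\end{proof}

\section{A Test for Concavity}\label{sec:concavity}

Fix $Q\in\cQ_r$ and the data of Proposition~\ref{prop:Phi}. Starting from one variable $t>0$, we will write down a sequence of gates and a monomial $H$ in $t$ and the gate variables. Each realization of the gates makes $H$ a positive smooth function of $t$.

\begin{proposition}\label{prop:H}
There are $O(r^4)$ gates with rational exponents, depending only on $r$, and a monomial $H$ whose exponent vector is an affine function of $Q$ with rational coefficients, such that:
\begin{enumerate}[label=(\roman*)]
\item if $Q\ge0$, then $H$ is a concave function of $t$ for every realization;
\item if $Q$ takes a negative value, then some realization satisfies
\[
  \frac{dH}{dt}(1)=\frac{H(1)}2\quad\text{and}\quad\frac{d^2H}{dt^2}(1)>0 .
\]
\end{enumerate}
\end{proposition}

The proof occupies this section. Put $u=2\log t$. Primes denote derivatives with respect to $u$.

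\subsection{The gates}

For each $i\in I$ take two gates with input $u$. Call their outputs $X_i^\pm$, and write their parameters as $e_i\pm z_i$. Then $|z_i|,|e_i|<1$. Let
\[
  E_i=\tfrac12(X_i^++X_i^-),\qquad O_i=\tfrac12(X_i^+-X_i^-).
\]
By Lemma~\ref{lem:gate},
\begin{equation}\label{eq:EO}
  E_i'=e_i,\quad E_i''=1-z_i^2-e_i^2,\quad O_i'=z_i,\quad O_i''=-2z_ie_i .
\end{equation}
We think of $e$ as an error. When $e=0$, the $O_i$ contribute only first derivatives and the $E_i$ only second derivatives. The two halves of a probe can then be fed to a gate independently.

For each probe $(L_j,q_j)$, with coefficients $b,\lambda_i,\mu_i$, take two gates with inputs
\[
  U_j^\pm=\sum_i\mu_iE_i\pm\Bigl(bu+\sum_i\lambda_iO_i\Bigr)
\]
and outputs $Y_j^\pm$. Put $Y_j=\frac12(Y_j^++Y_j^-)$. Finally, for each $i\in I$ take a gate with input $2O_i$ and output $G_i$. All these inputs are logarithms of monomials in earlier variables, as required.

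\subsection{Their derivatives}

\begin{lemma}\label{lem:Y}
There is an absolute integer constant $C_0\ge1$ with the following property. For each realization, each point $u$ and each $j$, there is a number $\Delta_j\ge0$ such that
\[
  |Y_j'|\le C_0|e|+\sqrt{\Delta_j},\qquad |Y_j''-V_j(z)+\Delta_j|\le C_0|e|^2 .
\]
If $e=0$, the parameters of the two gates can be chosen so that $\Delta_j=0$.
\end{lemma}

\begin{proof}
We drop the index $j$. By \eqref{eq:EO}, the first and second derivatives of $U^\pm$ are
\[
  L^\pm=\sum_i\mu_ie_i\pm L(z),\qquad
  q^\pm=q(z)-\sum_i\mu_ie_i^2\mp2\sum_i\lambda_iz_ie_i .
\]
Definition~\ref{def:probe} gives $|L^\pm|\ge1$ for all $z,e\in[-1,1]^I$. Let $\tau^\pm$ be the two parameters, and put $k^\pm=q^\pm/(2L^\pm)$ and $\delta^\pm=\tau^\pm L^\pm-k^\pm$. Completing the square in Lemma~\ref{lem:gate} gives
\[
  (Y^\pm)'=k^\pm+\delta^\pm,\qquad (Y^\pm)''=(L^\pm)^2+(k^\pm)^2-(\delta^\pm)^2 .
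\]
Define $\Delta=\frac12\bigl((\delta^+)^2+(\delta^-)^2\bigr)$, so that $\frac12|\delta^++\delta^-|\le\sqrt\Delta$.

Replacing $e$ by $-e$ sends $L^\pm$ to $-L^\mp$, $q^\pm$ to $q^\mp$, and $k^\pm$ to $-k^\mp$. So $\frac12(k^++k^-)$ is odd in $e$, while $\frac12\sum_\pm\bigl((L^\pm)^2+(k^\pm)^2\bigr)$ is even in $e$ and equals $V(z)$ at $e=0$. Both are rational functions without poles for $z,e\in[-1,1]^I$. Taylor's theorem now gives the two estimates. The constant is absolute because there are finitely many probes up to renaming.

If $e=0$, take $\tau^\pm=q/(2L^2)$. This lies in $(-1,1)$ because $|q|\le\sum|\mu_i|<L$ and $L\ge1$, and it gives $\delta^\pm=0$.
\end{proof}

The gates $G_i$ impose a cost on the error $e$ without affecting $z$.

\begin{lemma}\label{lem:P}
Let $P=-\sum_i(4E_i+G_i)$ and $\Pi=\sum_i\bigl(3e_i^2+(e_i+G_i')^2\bigr)$. Then
\[
  P''=-4p+\Pi,\qquad |P'|\le2\sqrt{p\Pi}.
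\]
If $e=0$ and the gates $G_i$ have parameter $0$, then $\Pi=0$.
\end{lemma}

\begin{proof}
Let $\tau$ be the parameter of $G_i$. By Lemma~\ref{lem:gate} and \eqref{eq:EO}, we have $G_i'=2\tau z_i$ and $G_i''=4z_i^2-2e_iG_i'-(G_i')^2$. Therefore
\[
  -(4E_i+G_i)''=-4+3e_i^2+(e_i+G_i')^2 .
\]
Also $(4E_i+G_i)'=3e_i+(e_i+G_i')$, and the bound on $P'$ follows from the Cauchy--Schwarz inequality. The last assertion is clear.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:H}}

Put $A=C_0T$, $K_1=K+4pA$ and $\eta=1/(16K_1)$. These numbers depend only on $r$. Define
\[
  R=\sum_ia_iE_i-\sum_jc_jY_j+AP,\qquad H=t^{1/2}\exp(-\eta R).
\]
Since $R$ is a linear combination of gate outputs, $H$ is a monomial, and its exponents are affine in $Q$. We have $H=\exp(u/4-\eta R)$ and $t\,d/dt=2\,d/du$. Hence
\begin{equation}\label{eq:H}
  t\frac{dH}{dt}=H\bigl(\tfrac12-2\eta R'\bigr),\qquad
  t^2\frac{d^2H}{dt^2}=-4\eta H\bigl(R''+K_1-\eta(R')^2\bigr).
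\end{equation}

Consider any realization and any point $u$, and let $\Delta=\sum_jc_j\Delta_j$. We use \eqref{eq:Phi}, \eqref{eq:EO}, the two lemmas, and the inequalities $\sum|a_i|+C_0\sum c_j\le A$ and $|e|^2\le\Pi/3$. They give
\begin{align*}
  R''+K_1&\ge\Phi_Q(z)-A|e|^2+\Delta+A\Pi\ \ge\ \Phi_Q(z)+\Delta+\tfrac12A\Pi,\\
  |R'|&\le A|e|+\sqrt{T\Delta}+2A\sqrt{p\Pi}\ \le\ \sqrt{T\Delta}+3A\sqrt{p\Pi}.
\end{align*}
By Cauchy--Schwarz, $(R')^2\le(T+18pA)(\Delta+\frac12A\Pi)$. Since $T+18pA\le19pA\le1/\eta$, we conclude that
\[
  R''+K_1-\eta(R')^2\ge\Phi_Q(z).
\]
If $Q\ge0$, then $\Phi_Q(z)\ge0$, and $H$ is concave by \eqref{eq:H}.

If $Q$ takes a negative value, choose $z\in(-1,1)^I$ with $\Phi_Q(z)<0$. At the point $t=1$, give the gates $X_i^\pm$ the parameters $\pm z_i$, so that $e=0$. Choose the remaining parameters so that $\Pi$ and all the $\Delta_j$ vanish. The two lemmas then give $R'=0$ and $R''+K_1=\Phi_Q(z)<0$ at that point, and (ii) follows from \eqref{eq:H}. \qed

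\section{The Universality Theorem}\label{sec:universality}

We now intersect the graph of $H$ with a second graph. The second function will be convex for every choice of coefficients. It will also be flexible enough to cross an arbitrarily short convex arc $2^m$ times.

\begin{definition}
The pattern $\sigma_{Q,m}$ consists of the gates of Proposition~\ref{prop:H}, the equations
\begin{equation}\label{eq:start}
  t=\st+\st s,\qquad \ell=\st+\st t,\qquad v_0=\st,\qquad w_0=\st+\st s,
\end{equation}
the equations, for $0\le j<m$,
\begin{align}
  v_{j+1}&=\st v_j+\st\hat v_j, & v_{j+1}\hat v_j&=\st w_j\hat v_j+\st,\label{eq:max}\\
  \hat w_j&=\st v_j+\st w_j, & w_{j+1}&=\st\hat w_j+\st,\label{eq:mean}
\end{align}
and the closing equation
\begin{equation}\label{eq:close}
  H=\st\ell+\st v_m .
\end{equation}
\end{definition}

There are $n_r+4m$ equations and as many variables, where $n_r$ is the number of gates plus five. Only the monomial $H$ depends on $Q$. For rational $Q$ all the data are computable in polynomial time, by Proposition~\ref{prop:Phi} and the formulas of Section~\ref{sec:concavity}.

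\begin{proof}[Proof of Theorem~\ref{thm:A}]
It remains to prove (i) and (ii). For $\varepsilon>0$ let
\[
  M_\varepsilon(a,b)=\tfrac12\Bigl(a+b+\sqrt{(a-b)^2+4\varepsilon}\Bigr).
\]
This function is smooth and convex, and both of its first partial derivatives are positive. It tends uniformly to $\max(a,b)$ as $\varepsilon\to0$.

\begin{claim}\label{claim:curve}
In any realization, the equations other than \eqref{eq:close} have exactly one positive solution for each $s>0$, and it depends smoothly on $s$. Let $F(s)$ be the left side of \eqref{eq:close} minus the right side. Then the positive solutions of the whole system correspond to the positive zeros of $F$, and the nondegenerate ones to the simple zeros.
\end{claim}

The gates and the equations \eqref{eq:start} and \eqref{eq:mean} each express a new variable as a positive function of earlier ones. Let the coefficients in \eqref{eq:max} be $\gamma_1,\dots,\gamma_4$, in order. Eliminating $\hat v_j>0$ gives
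\[
  (v_{j+1}-\gamma_1v_j)(v_{j+1}-\gamma_3w_j)=\gamma_2\gamma_4,\qquad v_{j+1}>\gamma_1v_j .
\]
Thus $v_{j+1}=M_{\gamma_2\gamma_4}(\gamma_1v_j,\gamma_3w_j)$. The Jacobian determinant of \eqref{eq:max} with respect to $(v_{j+1},\hat v_j)$ is $v_{j+1}-\gamma_3w_j+\gamma_2\hat v_j>0$. So the Jacobian matrix of the equations other than \eqref{eq:close}, in the variables other than $s$, is block triangular and invertible. The claim follows. \hfill$\diamondsuit$

\begin{claim}\label{claim:convex}
In any realization, $d^2v_m/ds^2>0$.
\end{claim}

By induction, all $v_j$ and $w_j$ are convex functions of $s$. The function $v_1$ has positive second derivative, because $v_0$ is constant and $w_0$ is affine and nonconstant. By the chain rule, the second derivative of $v_{j+1}$ is at least a positive function times that of $v_j$. \hfill$\diamondsuit$

\medskip
Suppose $Q\ge0$. Since $t$ and $\ell$ are affine in $s$, Proposition~\ref{prop:H} and Claim~\ref{claim:convex} give $d^2F/ds^2<0$. So $F$ has at most two positive zeros, even counted with multiplicity. This proves (i).

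For (ii), let $d_j(s)$ be the distance from $s$ to $2^{-j}\Z$. Choose coefficients so that
\begin{gather*}
  v_0=1,\qquad w_0=\tfrac34+s,\\
  v_{j+1}=M_\varepsilon(v_j,w_j),\qquad w_{j+1}=\tfrac12(v_j+w_j)+4^{-j-2}.
\end{gather*}

\begin{claim}\label{claim:saw}
As $\varepsilon\to0$, uniformly for $s\in[0,\frac12]$,
\[
  v_j\to1+s^2-d_j^2,\qquad w_j\to1+s^2-(2^{-j-1}-d_j)^2 .
\]
\end{claim}

For $j=0$ these are equalities, since $d_0=s$. The induction step for $v_j$ follows from $d_{j+1}=\min(d_j,2^{-j-1}-d_j)$. The step for $w_j$ follows from
\[
  \tfrac12\bigl(d_j^2+(2^{-j-1}-d_j)^2\bigr)=(d_j-2^{-j-2})^2+4^{-j-2}
\]
together with $|d_j-2^{-j-2}|=2^{-j-2}-d_{j+1}$. \hfill$\diamondsuit$

\medskip
Suppose that $Q$ takes a negative value, and realize the gates as in Proposition~\ref{prop:H}(ii). Then there are $H_0,H_2>0$ with
\[
  H(t)=\tfrac12H_0(1+t)+H_2(t-1)^2+O(|t-1|^3).
\]
Put $\nu=4^{-m}/8$. For small $\theta>0$, realize the three remaining equations as
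\[
  t=1+\theta s,\qquad \ell=\tfrac12H_0(1+t)-H_2\theta^2(1-\nu),\qquad H=\ell+H_2\theta^2v_m .
\]
The constant term of $\ell$ is positive when $\theta$ is small, so the signs are correct. By Claim~\ref{claim:saw},
\[
  \frac{F(s)}{H_2\theta^2}=1+s^2-\nu-v_m(s)+O(\theta)\longrightarrow d_m(s)^2-\nu
\]
uniformly on $[0,\frac12]$ as $\theta,\varepsilon\to0$. At the points $s=k2^{-m-1}$, for $0\le k\le2^m$, the limit alternates between $-\nu$ and $\nu$. So for small $\theta$ and $\varepsilon$ the signs of $F$ alternate at these points, and $F$ has at least $2^m$ positive zeros. By Sard's theorem, an arbitrarily small change in the constant term of $\ell$ makes all positive zeros of $F$ simple, and it preserves the alternation. Claim~\ref{claim:curve} now gives $N(\sigma_{Q,m})\ge2^m$.
\end{proof}

\begin{remark}
Part (i) counts all positive solutions, and part (ii) counts only nondegenerate ones. So the results are unchanged if $N$ is defined using isolated solutions.
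\end{remark}

\section{Consequences and Connections}\label{sec:connections}

\subsection{Complexity}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:quartic}, it is $\ER$-hard to decide whether a rational quartic form $Q$ takes a negative value. After scaling we may assume $Q\in\cQ_r$. We have to convert $\sigma_{Q,m}$ into a pattern of degree two. Only the gates and the closing equation need attention.

Let $M=\prod x_i^{a_i}$ be either $H$ or the monomial of a gate, and let $d$ be a common denominator of the $a_i$. Introduce a variable $\widetilde M$. Compute the two products
\[
  \widetilde M^{\,d}\prod_{a_i<0}x_i^{-da_i}\qquad\text{and}\qquad\prod_{a_i>0}x_i^{da_i}
\]
by repeated squaring, using equations $y=\st y_1y_2$ that each introduce one new variable. Then add a linear binomial saying that the first result is $\st$ times the second. The number of new equations equals the number of new variables, and is polynomial in the bit size of the $a_i$.

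In logarithmic coordinates these equations are linear, and they determine the new variables uniquely. They give $\widetilde M=cM$, where $c>0$ depends only on the coefficients and is $1$ if they all are. Now replace each gate by $y\widetilde M=\st\widetilde M^2+\st$, and the closing equation by $\widetilde H=\st\ell+\st v_m$. The constants $c$ are absorbed by the stars. So eliminating the new variables turns the realizations of the new pattern into exactly the realizations of $\sigma_{Q,m}$. The elimination preserves positive solutions and nondegeneracy.

The new pattern has $n=n'+4m$ variables, where $n'$ is polynomial in the size of $Q$ and independent of $m$. Taking $m=n'$ gives $2^m=2^{n/5}$, which proves the first assertion. Taking $m=k$ shows that deciding $N(\sigma)\ge k$ is $\ER$-hard for $k\ge3$. That problem lies in $\ER$: it asks for coefficients with given signs, $k$ distinct positive solutions, and an inverse of the Jacobian matrix at each of them.
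\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
The condition is an existential sentence of polynomial size. For hardness, take a pattern produced in the proof of Theorem~\ref{thm:B} with $k=3$. For each term $\pm x^a$ of its $i$-th equation, include the reaction $a+\mathbf e_i\to a+\mathbf e_i\pm\mathbf e_i$, where $\mathbf e_i$ is the $i$-th unit vector. The mass-action equations are $\dot x_i=x_if_i(x)$, and $(f_1,\dots,f_n)$ runs through all realizations of the pattern as the rate constants vary. The reaction vectors span $\R^n$, so there is only one compatibility class.
\end{proof}

\subsection{Rules given by inequalities in the exponents}

We use the following fact \cite{Nie}. The Zariski closure of the boundary of the cone of nonnegative quartic forms in $r\ge2$ variables is the discriminant hypersurface, which is irreducible of degree $r3^{r-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
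Take the shape of $\sigma_{Q,m}$ with $m=n_r$. Then $n=5n_r=O(r^4)$, so $r3^{r-1}\ge2^{cn^{1/4}}$ for an absolute constant $c>0$. The exponents are affine in $Q$. Each member of $\mathcal P$ therefore restricts to a polynomial in $Q$ of degree less than $r3^{r-1}$.

Discard the restrictions that vanish identically. None of the others is divisible by the discriminant, so neither is their product. The boundary of the nonnegative cone is invariant under scaling, so its part in the interior of $\cQ_r$ is still Zariski dense in the discriminant hypersurface. Hence the product is nonzero at some boundary point $Q_0$ in the interior of $\cQ_r$.

All the signs are constant near $Q_0$. Every neighbourhood of $Q_0$ contains a rational positive definite form and a rational form with a negative value. Apply Theorem~\ref{thm:A} to these two forms.
\end{proof}

\begin{example}\label{ex:IR}
Give each term $x^a$ of each equation a height $\omega$, and attach to it the affine function $\xi\mapsto\omega+\langle a,\xi\rangle$. An \emph{alternating mixed cell} is a choice of two terms of opposite sign in each equation with two properties. The $n$ exponent differences are linearly independent, and at the point $\xi$ where each chosen pair ties, that pair is strictly smaller than the other terms of its equation. The lower bound of Itenberg and Roy \cite{IR} for $N(\sigma)$ is the largest number of such cells for one choice of heights.

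Suppose each equation has at most three terms. By Cramer's rule, the conditions for a cell concern the sign of an $n\times n$ determinant and the signs of some linear forms in the heights. The coefficients of these forms have degree at most $n$ in the exponents. The sign vectors attained by a family of linear forms are determined by the signs of the minors of its coefficient matrix. Since there are at most $3n$ heights, the bound is determined by the signs of finitely many polynomials of degree at most $3n^2$ in the exponents. By Theorem~\ref{thm:C}, for infinitely many $n$ there are patterns where this bound is at most $2$ and $N\ge2^{n/5}$.
\end{example}

\begin{remark}
The rules for circuits in \cite{BD,BDF} use the signs of the maximal minors of the coefficient matrix. Such information does not help here. Multiply the equations by fixed monomials so that their supports become disjoint. Each column of the coefficient matrix then has one nonzero entry, so the pattern determines the sign of every minor.
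\end{remark}

\subsection{Connection to multiplicities over hyperfields}

Univariate multiplicities do detect two solutions. For $w\in\R^n$ and a sign polynomial $\sigma_i$, let $\sigma_i(t^w)$ be the set of polynomials over $\Sg$, with real exponents, obtained by substituting $x_k=t^{w_k}$ and collecting terms with the hypersum. The following criterion is a variant of the sign conditions for injectivity in \cite{MFR}.

\begin{proposition}\label{prop:two}
A pattern $\sigma$ has a realization with two distinct positive solutions if and only if there is a vector $w\ne0$ such that each $\sigma_i(t^w)$ contains either $0$ or a polynomial with at least two sign changes. For integer exponents, this property is in NP.
\end{proposition}

\begin{proof}
Given two solutions, rescale the variables so that they are $(1,\dots,1)$ and $(2^{w_1},\dots,2^{w_n})$. Each equation restricts to a function $f_i(t^w)$ vanishing at $t=1,2$. By Descartes's rule, which holds for real exponents, this function is zero or has at least two sign changes.

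Conversely, take a univariate sign polynomial with at least two sign changes, and pick three terms with alternating signs. Some nonzero trinomial with these exponents vanishes at $1$ and $2$. Its signs alternate, so after changing its overall sign they are the right ones. Add the other terms with small coefficients, and restore the two roots by a small change in two of the first three coefficients. Thus each $\sigma_i(t^w)$ has a member that is realized by a function vanishing at $1$ and $2$, possibly the zero function. By the definition of the hypersum, that function is $f_i(t^w)$ for some $f_i$ with signs $\sigma_i$.

Finally, the condition depends only on the signs of the $w_k$ and of the numbers $\langle a-a',w\rangle$, for exponents $a,a'$. For integer exponents we can therefore take $w$ to be an integer vector of polynomial bit size.
\end{proof}

So ``at most two'' in Theorem~\ref{thm:B} cannot be replaced by ``at most one'' unless $\mathrm{NP}=\ER$.

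\begin{remark}
Passing to a tropical extension $\Sg[\Gamma]$ as in \cite{Gu,GG} does not remove the obstruction. Work over a real closed field with an order-compatible valuation, and require all coefficients and solutions to have valuation zero. For the patterns in Theorem~\ref{thm:B}, the upper bound of two persists by the Tarski transfer principle. So does the lower bound, because it is attained with real algebraic coefficients and solutions, and these have valuation zero.
\end{remark}

\subsubsection{Open questions}

Our construction needs a growing number of variables.

\begin{question}
Is computing $N(\sigma)$ NP-hard for some fixed $n$, for instance $n=2$, when the number of terms grows?
\end{question}

\begin{question}
Gross and Gunn \cite{GG} also study the largest number of linear factors with given signs of one real polynomial with given signs. Does an analogue of Theorem~\ref{thm:A} hold for that number?
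\end{question}

\appendix
\section{Negative Values of Quartic Forms}

Schaefer and \v{S}tefankovi\v{c} \cite{SS} showed that a single strict polynomial inequality of bounded degree is already $\ER$-hard. We include a proof of the version we need, by the usual method of repeated squaring. It rests on two published results.
\begin{enumerate}[label=(\alph*)]
\item It is $\ER$-complete to decide whether integer polynomials of degree at most two have a common zero in the closed unit ball \cite{Sch}.
\item Let $f$ be an integer polynomial of degree at most four in $l\ge2$ variables, with coefficients of bit size at most $\beta$. If $f>0$ on the closed ball of radius $2$, then $f\ge2^{-2^k}$ there, where $k$ is an explicit polynomial in $l$ and $\beta$. This is a special case of \cite[Theorem~1]{JPT}.
\end{enumerate}

\begin{lemma}\label{lem:quartic}
It is $\ER$-hard to decide whether a quartic form with rational coefficients takes a negative value.
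\end{lemma}

\begin{proof}
Given polynomials $p_i(x)$ as in (a), put
\[
  f(x,v)=\sum_ip_i(x)^2+(|x|^2+v^2-1)^2 .
\]
If the $p_i$ have a common zero in the unit ball, then $f$ has a zero. Otherwise $f\ge2^{-2^k}$ everywhere, by (b) and because $f\ge9$ outside the ball of radius $2$. In new variables $y_0,\dots,y_k,w$, define
\[
  g=300\Bigl((|y|^2+w^2-1)^2+(y_0-\tfrac14)^2+\sum_{j<k}(y_{j+1}-y_j^2)^2\Bigr)-y_k^2 .
\]
Taking $y_j=4^{-2^j}$ and a suitable $w$ shows that $g$ has a negative value.

We claim that $g>-2^{-2^k}$ everywhere. Let $\delta$ be the largest absolute value of the expressions squared inside the bracket. If $\delta\ge1/16$, then $y_k^2\le1+\delta\le272\delta^2$, and so $g\ge0$. If $\delta<1/16$, put $\varepsilon_j=2^{-2^j-1}$. Then $|y_j|\le\varepsilon_j+2\delta$ by induction, because $\varepsilon_0=1/4$ and
\[
  (\varepsilon_j+2\delta)^2+\delta\le2\varepsilon_j^2+8\delta^2+\delta\le\varepsilon_{j+1}+2\delta .
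\]
Hence $g\ge300\delta^2-2\varepsilon_k^2-8\delta^2>-2^{-2^k}$, as claimed.

So $f+g$ takes a negative value exactly when the $p_i$ have a common zero in the unit ball. The same is true of its homogenization in degree four, by continuity.
\end{proof}

\end{document}
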